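\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\def\eps{\varepsilon}
\def\htop{h_{\mathrm{top}}}
\def\Diff{\mathrm{Diff}}
\def\supp{\operatorname{supp}}
\def\vol{\operatorname{vol}}
\newcommand{\step}[1]{\medbreak\noindent{\it #1}}

\begin{document}

\title[Intrinsic stability and homology]{Intrinsic stability forces domination and homological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a robustly transitive diffeomorphism is intrinsically stable, then its entropy is the logarithm of the spectral radius of its action on the homology of a double cover. Without transitivity, the entropy of an intrinsically stable diffeomorphism is the logarithm of an algebraic integer. When the entropy is positive, openly and densely the measure of maximal entropy is hyperbolic and its stable and unstable bundles extend to a dominated splitting of its chain recurrence class. No hyperbolicity is assumed and the dimension is arbitrary.
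\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d\geq2$. A diffeomorphism of $M$ is {\it robustly transitive} if all the diffeomorphisms $C^1$-close to it have a dense forward orbit. An invariant probability measure is a {\it measure of maximal entropy} if its entropy equals the topological entropy $\htop$. Buzzi and Fisher \cite{BF1} used these measures to weaken the notion of structural stability.

\begin{defn}
A diffeomorphism $f\in\Diff^1(M)$ is {\bf intrinsically stable} if every $g$ near $f$ has exactly one measure of maximal entropy $\mu_g$, and the systems $(g,\mu_g)$ are pairwise isomorphic.
\end{defn}

Transitive Anosov diffeomorphisms have this property. So do the robustly transitive examples of Shub \cite{NY}, of Ma\~n\'e \cite{BF1,BFSV} and of Bonatti and Viana \cite{BF2}; see \cite{Ure,FPS,PRV} for further results on maps isotopic to Anosov. Buzzi and Fisher asked whether all robustly transitive diffeomorphisms are intrinsically stable. The examples with compact center leaves in \cite{RHTU} show that they are not, which leaves the problem of finding out which ones are.

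The positive results above start from a hyperbolic model and a dominated splitting. For structural stability the opposite implication, from stability to hyperbolicity, is Ma\~n\'e's theorem \cite{Ma88}. In this paper we prove an implication of that kind for intrinsic stability.

If $TM=E\oplus F$ is an invariant splitting, let $\tilde M$ be the double cover formed by the orientations of $F$, and let $\tilde f$ be the lift of $f$ defined by $Df$. We write $\mathrm{sp}(\tilde f)$ for the spectral radius of $\tilde f$ on $H_*(\tilde M;\mathbb R)$ and $\mathrm{Lef}$ for the Lefschetz number.

\begin{thm}\label{t.trans}
Let $f\in\Diff^1(M)$ be robustly transitive and intrinsically stable. Then $f$ has a dominated splitting $TM=E\oplus F$ for which
$$\htop(f)=\log\mathrm{sp}(\tilde f)=\limsup_{n\to\infty}\frac1n\log|\mathrm{Lef}(\tilde f^n)|>0.$$
\end{thm}

Homotopies lift to $\tilde M$, so Yomdin's theorem \cite{Yom} gives the following.

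\begin{cor}
For $f$ as above, every $C^\infty$ map homotopic to $f$ has entropy at least $\htop(f)$. In particular, no iterate of $f$ is homotopic to the identity, and $M$ is not a sphere.
\end{cor}

We prove Theorem \ref{t.trans} together with a statement that needs no transitivity.

\begin{thm}\label{t.main}
The intrinsically stable diffeomorphisms with positive entropy satisfy:
\begin{itemize}
\item for each of them, $\exp\htop$ is an algebraic integer;
\item for $g$ in an open and dense subset of them, $\mu_g$ is hyperbolic, and its stable and unstable bundles extend to a dominated splitting of the chain recurrence class containing $\supp\mu_g$.
\end{itemize}
\end{thm}

The isomorphisms in the definition are used only to know that the entropy is locally constant. The main step is a dichotomy for a single measure. For an ergodic measure, let $E^-\oplus E^0\oplus E^+$ be the Oseledets splitting grouped according to the sign of the exponents. Throughout, {\it smooth} means $C^\infty$.

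\begin{thm}\label{t.gain}
Given $L,\delta>0$ there is $N\geq1$ with the following property. Let $g$ be a smooth diffeomorphism with $\|Dg^{\pm1}\|\leq L$, and let $\mu$ be an ergodic measure with $h_\mu(g)>0$. Then at least one of the following holds:
\begin{itemize}
\item some smooth $g'$ with $d_{C^1}(g,g')<\delta$ has $\htop(g')>h_\mu(g)$;
\item $\dim E^0\leq1$, and both $E^-\oplus(E^0\oplus E^+)$ and $(E^-\oplus E^0)\oplus E^+$ extend to $N$-dominated splittings of $\supp\mu$.
\end{itemize}
\end{thm}

Our conditions are necessary ones, and we do not claim that they are sufficient. We also leave the following open.

\begin{que}
Is a robustly transitive, intrinsically stable diffeomorphism always homotopic to an Anosov diffeomorphism? Does local constancy of $\htop$ alone imply that $\exp\htop$ is algebraic?
\end{que}

Robust transitivity by itself gives some dominated splitting \cite{BDP}, but it does not relate this splitting to the entropy. Crovisier suggested that lack of domination on a homoclinic class should make the entropy vary (see \cite{BF2}). The closest results in this direction are due to Bronzi and Tahzibi \cite{BT}, for a tangency of a basic set of maximal entropy on a surface, and to Buzzi, Crovisier and Fisher \cite{BCF}. The latter show that the entropy is nowhere locally constant among conservative maps that robustly have no dominated splitting at all. They create horseshoes near a single periodic orbit. In Theorem \ref{t.gain} the new entropy has to be added to that of $\mu$.

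Homological formulas for entropy go back to Ruelle and Sullivan \cite{RS} and to Shub and Williams \cite{SW} in the hyperbolic case. Hua, Saghin and Xia \cite{HSX} deduced local constancy of the entropy from homological assumptions on certain partially hyperbolic maps. Theorem \ref{t.trans} goes the other way.

Theorem \ref{t.gain} is proved in Sec.~\ref{s.gain}. In Sec.~\ref{s.cont} we find open sets where $\mu_g$ varies continuously, and in Sec.~\ref{s.zero} we remove the last zero exponent. Sec.~\ref{s.hom} completes the proofs.

\section{Background}

We collect the results on domination, perturbation and entropy that will be used. Tangent spaces at nearby points are identified by charts. Lyapunov exponents are written $\lambda_1\geq\dots\geq\lambda_d$.

An invariant splitting $E\oplus F$ over an invariant set of $g$ is {\it $N$-dominated of type $j$} if $\dim F=j$ and, at every point,
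$$\|Dg^N|E_x\|\cdot\|Dg^{-N}|F_{g^Nx}\|\leq1/2.$$
It is {\it dominated} if this holds for some $N$. Such a splitting is determined by its type and is continuous, with angles bounded below in terms of $N$ and $\|Dg^{\pm1}\|$. Splittings of different types are nested. If $g_n\to g$ in $\Diff^1(M)$ and the sets $K_n$ are $N$-dominated of type $j$ for $g_n$, then so is the set of their accumulation points for $g$, and the bundles converge. Domination survives small perturbations of the cocycle. See \cite[App.~B]{BDV}, and \cite{Gou} for adapted metrics.

The next statement is the usual quantitative shadowing lemma, and follows from the contraction principle.

\begin{lem}\label{l.shadow}
Let $(g_t)_{t\in\mathbb Z}$ be maps with second derivatives bounded by $C_2\geq1$, and let $d(g_tx_t,x_{t+1})\leq\eta$ for all $t$. Suppose that the operator
$$(\mathcal Ly)_t=y_{t+1}-Dg_t(x_t)y_t$$
on bounded sequences has an inverse of norm at most $\Gamma$, where $\Gamma\geq 1$. If $\Gamma^2C_2\eta$ is small, there is a unique orbit within $2\Gamma\eta$ of $(x_t)$. Its operator has an inverse of norm at most $2\Gamma$.
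\end{lem}

A compact invariant set on which these inverses are uniformly bounded is hyperbolic.

\begin{thm}[Pugh; see {\cite[App.~A]{BC}}]\label{t.pugh}
Given a smooth $g$ and $\delta,\beta>0$, there are $N_0$ and an atlas with the following property. Let $Q$ be a small cube of radius $r$ in a chart, such that $(1+2\beta)Q$ is disjoint from its first $N_0$ iterates, and let $x,y\in Q$. Then some smooth $g'$, $\delta$-close to $g$ in $\Diff^1(M)$ and equal to $g$ outside $\bigcup_{0\leq i<N_0}g^i((1+2\beta)Q)$, satisfies $(g')^{N_0}x=g^{N_0}y$.
\end{thm}

The perturbation consists of $N_0$ small translations, cut off on balls of radius comparable to $r$. Its second derivatives are therefore $O(1/r)$.

The {\it homoclinic class} $H(p)$ of a hyperbolic periodic orbit $p$ is the closure of the transverse intersections of $W^s(p)$ and $W^u(p)$. It lies in the chain recurrence class $C(p)$, which varies upper semicontinuously with the map. For a $C^1$-generic diffeomorphism, $C(p)=H(p)$ for every $p$ \cite{BC}. A hyperbolic ergodic measure is {\it related} to $p$ if typical stable manifolds meet $W^u(p)$ transversally and typical unstable manifolds meet $W^s(p)$ transversally.

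Let $B_n(x,r)$ denote the Bowen ball. For smooth $g$ and ergodic $\mu$ we have the following.
\begin{enumerate}
\item[(E1)] The map $(g,\nu)\mapsto h_\nu(g)$, on all invariant measures, is upper semicontinuous for the $C^\infty$ topology \cite{New}.
\item[(E2)] $\htop(g)\geq\log\mathrm{sp}(g)$. For each $\gamma>0$ there are $r,C$ such that $\int_{B_n(x,r)}\|\wedge Dg^n\|\,d\mathrm{vol}\leq Ce^{\gamma n}$ for all $x,n$. Here $\wedge$ denotes the action on the full exterior algebra \cite{Yom,Koz}.
\item[(E3)] Given $\eps>0$, if $r$ is small then for almost every $x$ and all large $n$, the ball $B_n(x,r)$ has measure at most $e^{-n(h_\mu-\eps)}$ \cite{BK}, and $x$ takes time at least $e^{n(h_\mu-\eps)}$ to return to it \cite{Var}.
\item[(E4)] Suppose that for almost every $x$ the set of points whose full orbit stays $r$-close to that of $x$ has zero entropy. Then $h_\mu(g,\mathcal P)=h_\mu(g)$ for every partition of diameter less than $r$ \cite[Theorem~3.2]{CT}.
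\item[(E5)] There is a measurable partition $\mathcal W$ subordinate to the unstable manifolds such that $g^{-1}\mathcal W$ refines $\mathcal W$, the atoms of $g^{-n}\mathcal W$ shrink to points inside their leaves, and $H_\mu(g^{-1}\mathcal W|\mathcal W)=h_\mu(g)$ \cite{LY}.
\item[(E6)] If $\mu$ is hyperbolic with positive entropy, it is related to a periodic orbit $p$, and $H(p)$ contains horseshoes with entropy arbitrarily close to $h_\mu(g)$ \cite{Kat,ACW}. If $\mu$ also has maximal entropy, then $\supp\mu=H(p)$. This is proved in \cite{BCS} and holds in every dimension by the coding of \cite{BO}; see \cite[Sec.~2.1]{MPP}.
\end{enumerate}

\section{Increasing the entropy in the absence of domination}\label{s.gain}

The strategy for Theorem \ref{t.gain} is to replace $\mu$ by a horseshoe, losing arbitrarily little entropy, and then to fold the horseshoe at a very small scale. The folds double the number of orbits at a frequency that depends only on $\mu$.

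\subsection{Shears}
Given a sequence of linear isomorphisms between Euclidean spaces, we use them to identify the spaces. This gives one vector space with a sequence of norms $|\cdot|_t$. Fix a splitting $E\oplus F$ with projections $\pi^E,\pi^F$, and a small $\delta>0$.

A {\it shear} on a time interval $I$ consists of a vector $u$, a covector $\phi$ and weights $(c_t)_{t\in I}$ such that
$$\phi(u)=0,\qquad c_t\geq0,\qquad\sum c_t=1,\qquad c_t|u|_t|\phi|_t\leq\delta.$$
The map $y\mapsto y+u\sin\phi(y)$ is then a composition of maps, one for each $t\in I$, with derivatives $\delta$-close to the identity. For shears on successive disjoint intervals $I_1<I_2<\cdots$, define the {\it interaction matrix} by
$$G_{ij}=\phi_i(\pi^Eu_j)\ \text{ if }j<i,\qquad G_{ij}=-\phi_i(\pi^Fu_j)\ \text{ if }j\geq i.$$
We give it the $\ell^\infty$ operator norm. Finally put
$$R(s,t)=\max_{w\in E}\frac{|w|_t}{|w|_s}\cdot\max_{v\in F}\frac{|v|_s}{|v|_t}.$$
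The three cases in the next proof are those of Ma\~n\'e \cite{Ma82} and of Bochi and Viana \cite{BV}.

\begin{lem}\label{l.shear}
There is $N=N(\delta)$ such that, whenever $R(0,N)>1/3$, there is a sequence of one or two shears in $[0,N]$ with $\|G^{-1}\|\leq1/100$.
\end{lem}

\noindent{\bf Proof.} Suppose that at some time there are unit vectors $w\in E$, $v\in F$ with $|w-v|<\delta/200$. Take one shear at that time, with $u=\delta(w-v)/|w-v|$ and $\phi=\frac12\langle w+v,\cdot\rangle$. Then $G=\delta\phi(v)/|w-v|\geq100$.

Otherwise both projections are bounded by $K=400/\delta$ at all times. Given $s<t$, let $w,v$ realize the maxima in $R(s,t)$, with $|w|_s=|v|_t=1$. Choose $\phi$ vanishing on $E$ with $|\phi|_s\leq K$ and $\phi(v)=|v|_s$. Choose $\phi'$ vanishing on $F$ with $|\phi'|_t\leq K$ and $\phi'(w)=|w|_t$. We take both to be a unit covector composed with a projection, so that
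$$|w|_i|\phi|_i\leq KR(s,i),\qquad|v|_i|\phi'|_i\leq KR(i,t).$$
For intervals $I<I'$ in $[s,t]$ we obtain shears $(\alpha w,\phi)$ on $I$ and $(\alpha'v,\phi')$ on $I'$, where
$$\alpha=\frac\delta K\sum_{i\in I}\frac1{R(s,i)},\qquad\alpha'=\frac\delta K\sum_{i\in I'}\frac1{R(i,t)}.$$
Their matrix is antidiagonal, and the product of its two entries has modulus $\alpha\alpha'R(s,t)$. Multiplying $w$ and dividing $\phi$ by a common factor makes the two moduli equal. So it suffices to have $\alpha\alpha'R(s,t)\geq10^4$.

If some $R(s,t)\geq R_0:=(100K/\delta)^2$, take $I=\{s\}$ and $I'=\{t\}$. If not, take $s=0$, $t=N$ and the two halves of $[0,N]$. Then $\alpha,\alpha'\geq\delta N/(2KR_0)$, which is enough for large $N$. $\Box$

\subsection{Proof of Theorem \ref{t.gain}}
We shall compose $g$ with a bounded number of maps that are $O(\delta)$-close to the identity in $C^1$ and arbitrarily close in $C^0$. This suffices, after reducing $\delta$ in terms of $L$. Take $N$ from Lemma \ref{l.shear}, write $h=h_\mu(g)$ and $c=\dim E^0$, and assume that the second alternative of the theorem fails. By Ruelle's inequality $E^\pm\neq0$.

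\step{Step 1: a hyperbolic cocycle without domination.}
We first choose an invariant bundle $F=E^+\oplus F^0$ with $F^0\subset E^0$. If $c\leq1$, take $F^0=0$ or $F^0=E^0$ so that the corresponding splitting violates $N$-domination on a set of positive measure. If $c\geq2$, lift $\mu$ to an ergodic measure on the projective bundle of $E^0$, and let $F^0$ be the tautological line. In that case, points in this step are points of the extension.

Let $\pi^0$ be the Oseledets projection on $E^0$, and choose $K_0$ such that $\{\|\pi^0\|\leq K_0\}$ has positive measure. On this set let $B$ be the endomorphism equal to $0$ on $E^\pm$, to $\tau$ on $F^0$, and to $-\tau$ on the orthogonal complement of $F^0$ in $E^0$. Elsewhere let $B=0$. For a small $\tau\in(0,\delta/K_0^2)$ put
$$A=Dg\circ(\mathrm{Id}+B).$$
This cocycle has positive exponents on $F$ and negative exponents on $TM/F$. Thus it is hyperbolic, with unstable bundle $F$ and some stable bundle $E$.

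For small $\tau$ it satisfies $R(0,N)>1/3$ on a set of positive measure. When $c\leq1$, this is because the splitting has not changed. When $c\geq2$, it is because the gap between the exponents of $E$ and $F$ tends to $0$ with $\tau$.

Apply Lemma \ref{l.shear} at the points of this set. Pass to a subset of positive measure on which the shears, the projections and the Pesin constants of $A$ are bounded. The interaction between two visits to this subset decays exponentially with the time between them. By Rokhlin's lemma there is a further subset $Z$, of measure $\kappa>0$, with return times so long that the shears attached to any finite set of visits of an orbit to $Z$ satisfy
\begin{equation}\label{e.G}
\|G^{-1}\|\leq1/50.
\end{equation}
The number $\kappa$ is now fixed. Let $\eps>0$ be small. In expressions $C\eps$ below, $C$ depends only on $d$.

\step{Step 2: a horseshoe.}
This step combines Katok's construction \cite{Kat} with the first return argument of Ma\~n\'e's ergodic closing lemma \cite{Ma82}.

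By Egorov's theorem there is a set $P\subset M$ of positive measure, with a chosen lift of each point if $c\geq2$, on which the following hold uniformly as $n\to\infty$:
\begin{enumerate}
\item[(a)] the Oseledets estimates for $Dg$ and for $A$, including those on angles, hold on all subintervals of $[0,n]$ up to factors $e^{o(n)}$;
\item[(b)] the number of visits to $Z$ before time $n$ is $\kappa n+o(n)$;
\item[(c)] the estimates (E3) hold at some fixed radius $r_1$.
\end{enumerate}
Since $g$ is Lipschitz, (c) implies that a point of $P$ needs time at least $r^{-c_1}$ to return to its ball of small radius $r$, for some $c_1>0$.

Fix $\beta$ with $(1+3\beta)^{d+1}<5/4$, and apply Theorem \ref{t.pugh}. Consider cubes $Q$ of radius $r$ centered at a typical point of $P$, and put $\hat Q=(1+3\beta)Q$. For small $r$ we have $\mu(Q)\geq r^{d+1/2}$ and $\mu(Q\cap P)\geq\mu(Q)/2$. The first inequality forces $\mu(\hat Q)\leq\frac54\mu(Q)$ along a sequence $r\to0$.

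The first return map to $\hat Q$ preserves $\mu$. So the points of $Q\cap P$ whose first return to $\hat Q$ falls in $Q$ have measure at least $\mu(Q)/4$. For some $n$, those with return time exactly $n$ have measure at least $\mu(Q)/(8n^2)$. The bound on return times gives $n\to\infty$ and $1/r=e^{o(n)}$. The words ``subexponential'' and ``exponentially small'' refer to this limit, with $\eps$ fixed.

By (c) and the pigeonhole principle, there is an $(n,r_1)$-separated set $\mathcal A$ of such points with
$$\#\mathcal A\geq e^{n(h-C\eps)},$$
on which $x$, $g^nx$ and the spaces $F$ at times $0$ and $n$ vary by at most $e^{-\eps n}$. Write $F_t$ for the space $F$ at time $t$. Fix $y\in\mathcal A$. Let $t_0=\lfloor\theta n\rfloor$, where $0<\theta<\eps$ is so small that $L^{10\theta}\leq e^{\eps/100}$.

We define $g_1$ by two modifications of $g$. First we close the orbit of $y$ by Theorem \ref{t.pugh}, so that $g_1^{N_0}(g^ny)=g^{N_0}y$. Second, for $N_0\leq t<t_0$, we precompose with a map supported in the ball of radius $\rho=e^{-\eps n/10}$ about $g^ty$. On the ball of half that radius this map is linear. It multiplies $F_t$ by $1+\delta$ and $F_t^\perp$ by $1-\delta$. We call $[N_0,t_0)$ the {\it window}. At time $N_0$ we also insert a rotation of size at most $\delta$, chosen below. The second derivatives of $g_1$ are $O(1/\rho)$.

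These modifications do not interfere. Suppose that $d(g^sx,g^ty)<2\rho$, with $x\in\mathcal A$, $0\leq s<n$, $t$ in the window and $s\neq t$. Iterating backwards $\min(s,t)$ times gives a return of $x$ or of $y$ to $\hat Q$ before time $n$, which is impossible. For the same reason, the balls and the points $g^sx$ with $N_0\leq s<n$ avoid the support of the closing perturbation.

The {\it loop} $x\in\mathcal A$ is the segment $(g^tx)_{N_0\leq t<n}$ followed by the closing segment $(g_1^ig^ny)_{0\leq i<N_0}$. Any concatenation of loops is a pseudo-orbit of $g_1$ with jumps at most $e^{-0.8\eps n}$.

We attach two model cocycles to each loop. In the window, both are $Dg$ modified as above, using the spaces $F_t$ of that loop. On $[t_0,n)$ the {\it plain} model is $Dg$ and the {\it modified} model is $A$. Successive loops are joined by the derivative $J$ of the closing segment, followed by the rotation; we include the rotation in $J$. The derivative of $g_1$ along the loop is within $e^{-0.8\eps n}$ of the plain model.

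\begin{lem}\label{l.green}
The rotation can be chosen so that, for every concatenation and every choice of models, the operator $\mathcal L$ has an inverse of subexponential norm.
\end{lem}

\noindent{\bf Proof.} Along a loop both models preserve $F_t$. By (a), the backward products on $F$ and the forward products on $TM/F$ are subexponential. They are exponentially small when they cross the whole window. Solve the inhomogeneous linear equation on one loop, first forwards in the quotient and then backwards in $F$. This gives a solution with a subexponential bound.

Let $E_t$ be the backward image of $F_n^\perp$. The same estimates show that $E_t$ is a graph over $F_t^\perp$ with subexponential norm. They also show that the whole loop contracts $E$ forwards and $F$ backwards by exponentially small factors.

Pulling back through the window brings any two such graphs exponentially close together. The windows of different loops are themselves exponentially close. Hence all the spaces $E_{N_0}$ are exponentially close to one another, as are all the spaces $F_n$. Choose the rotation so that $JF_n$ and $E_{N_0}$ make an angle bounded below in terms of $\delta$. Note that $J^{\pm1}$ is bounded independently of $n$.

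Now solve the equation on each loop separately. Decompose the mismatch at each junction along $JF_n\oplus E_{N_0}$. Remove it by propagating the first component backwards and the second forwards through the adjacent loops. The new mismatches are exponentially smaller, so iterating gives a solution with a subexponential bound.

Finally, consider a bounded solution of $\mathcal Ly=0$. Its components in $E_n$ and $F_{N_0}$ are exponentially small compared with $\sup|y|$. By transversality at the junctions, so are its components in $F_n$ and $E_{N_0}$. Thus $y=0$. $\Box$

\medbreak
By Lemma \ref{l.shadow}, each concatenation is shadowed within $e^{-0.7\eps n}$ by a unique orbit of $g_1$. The derivative along this orbit is exponentially close to the plain model. These orbits form a hyperbolic set $\Lambda_1$. The visits to the first ball of the window locate the loops along an orbit, and separation identifies them. So $\Lambda_1$ is a tower of height $n$ over the full shift on $\mathcal A$. We now fix a large $n$.

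\step{Step 3: realizing the cocycle $A$.}
Fix a letter $*\in\mathcal A$. We construct $g_2$ and a hyperbolic set $\Lambda_2$, conjugate and very close to a subsystem of $\Lambda_1$, such that:
\begin{enumerate}
\item[(i)] $\htop(g_2,\Lambda_2)\geq h-C\eps$;
\item[(ii)] the derivative along each loop other than $*$ is exponentially close to the modified model, and along $*$ to the plain model;
\item[(iii)] loops following the modified model have frequency at least $3/4$ on every orbit.
\end{enumerate}
If $c=0$ the two models coincide, and we take $(g_2,\Lambda_2)=(g_1,\Lambda_1)$.

Let $c\geq1$. Take a large integer $s$ and put $a=e^{-s^2}$, $\eta=e^{-\eps n}$. A {\it cell} is the set of points of $\Lambda_1$ at time $t_0$ of a loop $x\neq*$, with the $s$ preceding and $s$ following letters prescribed. Consider the cells and their images up to time $n-1$. As $s\to\infty$ their diameters tend to $0$, and each is at distance at least $e^{-O(s)}$ from the rest of $\Lambda_1$.

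Choose a point $z$ in each cell. Its derivative cocycle on $[t_0,n]$ is exponentially close to that of $x$. By (a) and the gap between $0$ and the other exponents, the graph transform gives projections $\Pi_t$ that commute with this cocycle and are exponentially close to the projections $\pi^0$ along $x$. On their range the products are subexponential in both directions.

Identify the range of $\Pi_{t_0}$ isometrically with $\mathbb R^c$. Give the cell a phase $\vartheta\in\mathbb T^c$, and for $z'$ near the cell set
$$\zeta(z')=\vartheta+\Pi_{t_0}(z'-z)/a\in\mathbb T^c,\qquad\zeta_t(g_1^{t-t_0}z')=a\,Dg_1^{t-t_0}(z)\,\zeta(z').$$
The second formula uses the representative of $\zeta$ nearest to $0$. Near the image of the cell at time $t$, consider the vector field
$$X=\psi\big(|\zeta_t|/(a\eta)\big)\,B_t\zeta_t.$$
Here $B_t$ is $B$ at time $t$ along $x$, and $\psi$ is a bump function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. This field is smooth, since $\zeta$ is close to $0$ on its support. We cut it off at distance $e^{-O(s)}$ from the image of the cell. As $s\to\infty$, the cutoff has a negligible effect on $DX$, and $D\zeta_t-\Pi_t\to0$. Thus $\|DX\|=O(\tau K_0^2)=O(\delta)$. Put $g_2=g_1\circ(\mathrm{id}+X)$. Its second derivatives are $O(1/(a\eta))$.

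Choose the phases independently and uniformly. Consider the words made of $q=s^4$ letters other than $*$, with $s^3$ letters $*$ added at both ends. Extend such a word by $*$ forever. Call the word {\it selected} if its orbit has $|\zeta|\leq\eta^2$ at each of its $q$ visits to cells.

These $q$ cells are distinct, except for a fraction at most $q^22^{-s}$ of the words. When they are distinct, the word is selected with probability at least $\eta^{3dq}$. So for some choice of phases there are at least $\frac12((\#\mathcal A-1)\eta^{3d})^q$ selected words.

Concatenating selected words moves their visits to cells by at most $e^{-c_2s^3}\ll a\eta^2$, where $c_2>0$ does not depend on $s$. Hence these concatenations code pseudo-orbits of $g_2$ with jumps at most $a\eta^2e^{o(n)}$. Along them $\psi=1$, so the derivative is as in (ii). Lemmas \ref{l.green} and \ref{l.shadow} apply, since $\Gamma^2C_2$ times the jump is at most $\eta e^{o(n)}$. The shadowing orbits form a set $\Lambda_2$ satisfying (i)--(iii).

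\step{Step 4: folding.}
The points of $\Lambda_2$ at a given time of a given loop form a compact {\it piece}, and the pieces are disjoint. On each loop following the modified model, take the shears of Step 1 at the visits to $Z$ in $[2\theta n,(1-\theta)n]$. By (b) and (iii), every orbit of $\Lambda_2$ meets shears with frequency at least $\kappa/2$.

Let $b>0$ be very small. Consider a shear starting at time $t$, and work in the chart at $g^tx$. Cut off the map
$$z\mapsto z+c_{t+i}\,b\,u\sin(\phi(z)/b)$$
outside a small neighborhood of the piece at time $t$, and conjugate it by $g_2^i$. The result is supported near the piece at time $t+i$. By (ii), it is $2\delta$-close to the identity in $C^1$ when $b$ is small. Let $g_3$ be $g_2$ precomposed with all these maps. Since $\phi(u)=0$, their combined effect near $\Lambda_2$ is exactly that of applying $z\mapsto z+bu\sin(\phi(z)/b)$ at time $t$.

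Fix an orbit of $\Lambda_2$. Number its shears by $i\in\mathbb Z$, and let $\vartheta_i\in\mathbb R$ be the value of $\phi_i/b$ at its point at the start of shear $i$. Given a real sequence $\sigma$, replace shear $i$ by the translation $bu_i\sin\sigma_i$. By Lemma \ref{l.shadow}, the resulting sequence of maps has a unique orbit within $O(b)$ of the given one. By uniqueness, it depends continuously on $\sigma$ in the product topology. We claim that the values of $\phi_i/b$ on this orbit form the sequence
\begin{equation}\label{e.phase}
\vartheta+G\sin\sigma+e(\sigma),\qquad\|e(\sigma)\|_\infty\leq1,
\end{equation}
where $G$ is block diagonal, with the interaction matrices of the loops as blocks.

To see this, propagate the $E$-component of each translation forwards and its $F$-component backwards, using $A$ on its own loop. This gives the term $G\sin\sigma$. Measured in units of $b$, the response is exponentially small at times $t_0$ and $n$, because $A$ is hyperbolic. Truncated there, it solves the linearized equation of $g_2$ up to an exponentially small error, by (ii). Lemma \ref{l.green} shows that the true linear response differs from it by an exponentially small amount. The nonlinear terms contribute $O(b)$. This proves (\ref{e.phase}).

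We obtain an orbit of $g_3$ whenever (\ref{e.phase}) equals $\sigma$. We solve this equation as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. For each $i$ let $m_i\pi$ be either of the two consecutive multiples of $\pi$ surrounding $\vartheta_i$. On $\prod_i[m_i\pi-1,m_i\pi+1]$ define a map $\sigma\mapsto\sigma'$ by
$$\sin\sigma'=G^{-1}(\sigma-\vartheta-e(\sigma)).$$
By (\ref{e.G}) the right side is bounded by $(\pi+2)/50<\sin1$. So this is a continuous self-map of a compact convex set, and it has a fixed point by the Schauder--Tychonoff theorem.

Thus each shear offers two choices, independently of the others. Different choices give values of $\phi_i/b$ differing by at least $\pi-2$. All the orbits obtained stay $O(b)$-close to the orbit of $\Lambda_2$ that we started from. Therefore
$$\htop(g_3)\geq h-C\eps+\frac\kappa2\log2,$$
which exceeds $h$ for small $\eps$. $\Box$

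\section{Continuity of the measure of maximal entropy}\label{s.cont}

From now on, $\mathcal U\subset\Diff^1(M)$ is a non-empty open set in which every $g$ has entropy $h>0$ and a unique measure of maximal entropy $\mu_g$. This measure is ergodic. After shrinking $\mathcal U$ around any given point, the second alternative of Theorem \ref{t.gain} holds for all smooth $g\in\mathcal U$ and $\mu=\mu_g$, with one $N$. We keep this $N$ when $\mathcal U$ is shrunk further.

By (E1), $\mu_g$ is continuous in $g$ for the $C^\infty$ topology. We need continuity for a weaker topology. Let $D(g)$ be the set of types of the $N$-dominated splittings of $\supp\mu_g$. Call a smooth $g_0\in\mathcal U$ {\it minimal} if $\#D(g_0)$ is least among the smooth elements of $\mathcal U$.

\begin{prop}\label{p.cont}
Let $g_0$ be minimal. Put $\mu_0=\mu_{g_0}$, $k=\dim E^+$ and $c=\dim E^0\leq1$. There are a $C^1$ neighborhood $\mathcal V$ of $g_0$, an integer $\ell$ and $r_0>0$ such that:
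\begin{enumerate}
\item[(a)] for smooth $g\in\mathcal V$ we have $D(g)=D(g_0)$, and the dominated splitting $E^-\oplus E^0\oplus E^+$ of $\supp\mu_g$ given by the types $k$ and $k+c$ satisfies
$$\int\log\|Dg^{\ell}|E^-\|\,d\mu_g\leq-1,\qquad\int\log\|Dg^{-\ell}|E^+\|\,d\mu_g\leq-1;$$
\item[(b)] for smooth $g\in\mathcal V$, $h_{\mu_g}(g,\mathcal P)=h$ whenever $\operatorname{diam}\mathcal P<r_0$;
\item[(c)] if smooth maps $g_n\in\mathcal V$ converge uniformly to $g\in\mathcal V$, then $\mu_{g_n}\to\mu_g$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} We first prove (a) and (b) for those $g$ whose measure $\mu_g$ lies in a small closed ball $\mathcal O$ about $\mu_0$, for a metric defining the weak topology.

Suppose $g_n\to g_0$ in $C^1$ and $\mu_{g_n}\to\mu_0$. Every point of $\supp\mu_0$ is a limit of points of $\supp\mu_{g_n}$. Hence $D(g_n)\subset D(g_0)$ for large $n$, and minimality gives equality. Choose $\ell$ so that both integrals are below $-2$ for $g_0$. Since the bundles converge, (a) holds when $\mathcal V$ and $\mathcal O$ are small.

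For (b) we argue as in \cite{LVY}. Let $x$ be typical, and consider two points whose orbits stay $r_0$-close to that of $x$. Their difference is a bounded orbit of a linear cocycle. When $\mathcal V$ and $r_0$ are small, this cocycle is uniformly close to $Dg$ along the orbit of $x$, and so has a nearby dominated splitting. By (a) and Birkhoff's theorem, its top bundle is expanded in the future and its bottom bundle in the past. So the difference lies in its middle bundle.

It follows that the set in (E4) is a point if $c=0$. If $c=1$, each of its iterates is a uniformly Lipschitz graph over a bounded subset of a line, and $g$ acts monotonically between these graphs. At any fixed scale it is therefore covered by $O(n)$ Bowen balls of length $n$, as for the curves in \cite{BF1}. Now (E4) gives (b).

Let $g_n\to g$ uniformly, where the $g_n$ satisfy (b), and let $\nu$ be a limit of the $\mu_{g_n}$. Using a partition with $\nu$-null boundary we get $h_\nu(g)\geq h$. So $\nu=\mu_g$. This proves (c) for such sequences.

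It remains to see that $\mu_g\in\mathcal O$ for all smooth $g$ that are $C^1$-close to $g_0$. Otherwise there are smooth $g_n\to g_0$ with $\mu_{g_n}\notin\mathcal O$. Join $g_0$ to $g_n$ by a $C^\infty$-continuous path whose $C^1$ diameter tends to $0$. The measure varies continuously along the path, so some $g_n'$ on it has $\mu_{g_n'}$ on the boundary sphere of $\mathcal O$. The $g'_n$ satisfy (b), hence $\mu_{g_n'}\to\mu_0$. This is a contradiction. $\Box$

\section{Removing the zero exponent}\label{s.zero}

\begin{prop}\label{p.zero}
There is a minimal $g\in\mathcal U$ such that $\mu_g$ is hyperbolic.
\end{prop}

As in Baraviera and Bonatti \cite{BB}, the exponent will be moved by the concavity of the logarithm. Here, however, the measure changes with the map. We therefore use a random perturbation and show that no measure of entropy $h$ near $\mu_0$ can avoid its effect. The underlying rigidity of zero exponents is that of the invariance principle, used for compact center leaves in \cite{RHTU}. A different perturbation acting on all relevant measures at once appears in \cite{Dich}, for Gibbs states.

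\medbreak
\noindent{\bf Proof.} Let $g_0$ be minimal and use the notation of Proposition \ref{p.cont}. All smooth elements of $\mathcal V$ are minimal. If the proposition fails, then $c=1$ and $\lambda_{k+1}(\mu_g)=0$ for all smooth $g\in\mathcal V$. We derive a contradiction from this.

\step{Step 1: cones.}
Let $K$ be the compact set of points whose $g_0$-orbit is $2N$-dominated of types $k$ and $k+1$. Extend its splitting $E^-\oplus E^0\oplus E^+$ continuously to a neighborhood, and take an adapted continuous metric making the bundles orthogonal. Let $\varphi^0,\varphi^+$ be continuous functions on $M$ that equal, on $K$, the logarithmic Jacobians of $g_0$ along $E^0$ and $E^+$. Then $\int\varphi^0d\mu_0=0$. Put $\Lambda=\int\varphi^+d\mu_0$, and let $\mathcal C$ be the cone $|v^-+v^0|\leq|v^+|$.

Domination gives $\chi>0$ with the following property, once $\delta$ and $r_0$ are small. Let $g$ be $O(\delta)$-close to $g_0$ in $C^1$. Then in charts of radius $10r_0$ along an orbit of $g$ near $K$:
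\begin{enumerate}
\item[(C1)] if the difference of two points is in $\mathcal C$, it stays in $\mathcal C$, and each step multiplies its $E^+$-component by at least $e^{\varphi^0+\chi}$;
\item[(C2)] for a $1$-Lipschitz graph over $E^+$, each step multiplies the height above the origin by at most $e^{\varphi^0+\chi/10}$.
\end{enumerate}
Moreover, if such smooth maps $g$ tend uniformly to $g_0$, then $\supp\mu_g$ accumulates only on $K$. Indeed, along a limit orbit $Dg_0$ is $O(\delta)$-close to a cocycle that is $N$-dominated of both types. Fix $\delta$, $r_0$ and a partition $\mathcal P$ with $\operatorname{diam}\mathcal P<r_0$ and $\mu_0(\partial\mathcal P)=0$.

\step{Step 2: the perturbation.}
Near a point of $\supp\mu_0$, choose coordinates, one of them called $y$, such that $\partial_y\otimes dy$ is the projection on $E^0$ at that point. Let $\sigma\ll\delta^2$. Take a small open ball $O$ about the point, on which $\partial_y\otimes dy$ is $\sigma$-close to the projection. Take a bump function $0\leq\psi\leq1$ supported in $O$ such that
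$$\kappa:=\int\psi^2d\mu_0\geq\mu_0(\overline O)/2.$$
Put $\gamma=c_0\delta^2\kappa$, where $c_0>0$ is a small constant depending on $d$. Next we choose $\eps>0$ small, then an integer $q$ large, and finally we let $a\to0$ with $m=\lfloor(\log a)^2\rfloor$. We write $\eps'$ for any quantity that tends to $0$ with $\eps$, independently of $q$ and $a$. The constant in an expression $C\sigma\kappa$ does not depend on $\sigma$ or $O$, so we may assume $C\sigma\kappa+\eps'\ll\gamma$.

Write $\psi=\sum\psi_i$, where the $\psi_i\geq0$ have supports of diameter at most $\sqrt a$, bounded overlap, and derivatives $O(1/\sqrt a)$. Take independent random variables $\vartheta_i$, uniform modulo $2\pi$, and $\tau_i$, with density proportional to $e^{-\sigma|\tau|/a}$. Set
$$V_i=\tau_i+\delta a\sin(y/a+\vartheta_i),\qquad g=g_0\circ\Big(\mathrm{id}+\sum\psi_iV_i\,\partial_y\Big).$$
Let $\Omega$ be the event that all $|\tau_i|\leq a^{3/4}$. Its complement has probability smaller than any exponential in $-m$. Outside $\Omega$ we simply stop an orbit when it is displaced by more than $a^{2/3}$.

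On $\Omega$ we have $g\in\mathcal V$, and $g\to g_0$ uniformly as $a\to0$. So $\nu:=\mu_g$ tends to $\mu_0$, uniformly on $\Omega$. Also
$$Dg=Dg_0\circ(\mathrm{Id}+\xi\,\partial_y\otimes dy)+o(1),\qquad\xi=\delta\sum\psi_i\cos(y/a+\vartheta_i).$$
Thus, near $K$, the map $Dg$ is $Dg_0$ with its action on $E^0$ multiplied by $1+\xi$, up to an error $O(\sigma)$ in $O$ and an arbitrarily small error elsewhere. By domination, the effect of each error on a plane near $E^+$, or near $E^0\oplus E^+$, decays geometrically. Hence, along an orbit segment of length $n$ close enough to $K$, the logarithmic Jacobian of a $k$-plane in $\mathcal C$ is
\begin{equation}\label{e.jac}
\textstyle\sum\varphi^++O\big(\sigma\,\#\{\text{visits to }O\}+\eps n+1\big).
\end{equation}
For a $(k+1)$-plane near $E^0\oplus E^+$ one adds $\sum(\varphi^0+\log(1+\xi))$. Since $\lambda_{k+1}(\nu)=0$, we get
\begin{equation}\label{e.mean}
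\int\log(1+\xi)\,d\nu\geq-\gamma/2.
\end{equation}

\step{Step 3: many neutral orbits start in one small ball.}
In Steps 3 and 4 we fix a sample in $\Omega$. Choose $0<r<r_0$ and a continuous function of $\mu_0$-integral at most $\eps$ that dominates the indicator of the $r$-neighborhood of $\partial\mathcal P$. Choose also a continuous function of integral at most $3\kappa$ that dominates the indicator of $O$. These two functions, together with $\varphi^0$, $\varphi^+$ and $\psi^2$, are our test functions.

Call a point {\it good} if its orbit on $[0,2m]$ stays in a small fixed neighborhood of $K$, and the sum of each test function over each subinterval is within $\eps m$ of its $\mu_0$-expectation. Call it {\it fair} if the same holds with $2\eps m$ and a slightly larger neighborhood, in which (\ref{e.jac}) is valid.

For small $a$, good points have $\nu$-measure at least $1-\eps$. Indeed, for a fixed large block length, almost all blocks have nearly the right averages under $\mu_0$, hence under $\nu$. One then applies Markov's inequality to the number of exceptional blocks.

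Call $z$ {\it neutral} if
$$s(z):=\sum_{m\leq t<2m}\log(1+\xi(g^tz))\geq-\gamma m.$$
By (\ref{e.mean}) and the bound $s\leq m$, neutral points have measure at least $\gamma/4$.

Since $g$ is uniformly close to $g_0$, there is $C_\eps$ such that for all $n$,
\begin{equation}\label{e.cover}
M\text{ is covered by }C_\eps e^{n(h+\eps)}\text{ Bowen balls }B_n(\cdot,r/10)\text{ of }g.
\end{equation}
(Take a cover for $g_0$ at one large length and concatenate.) On $[m,2m)$, the orbits that stay $r$-close to a good orbit have at most $e^{\eps'm}$ different $\mathcal P$-itineraries. So good points have at most $e^{m(h+\eps')}$ itineraries on $[m,2m)$.

\begin{lem}\label{l.S}
There is a set $S$ of at least $e^{m(h-\eps')}$ good neutral points that are $r$-separated on $[m,2m)$, have a common itinerary $w$ on $[0,m)$, and satisfy $\operatorname{diam}g^tS\leq e^{-\chi(m-t)+\eps'm}$ for $0\leq t<m$.
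\end{lem}

\noindent{\bf Proof.} Take $\mathcal W$ from (E5). The unstable manifolds of $\nu$ are tangent to the interior of $\mathcal C$ at typical points. Replacing $\mathcal W$ by a preimage, we may assume that outside a set of atoms of measure $\eps$, any two points of an atom have their difference in $\mathcal C$.

By Rokhlin's theory \cite{Rok} there is a countable partition $\mathcal R$ of finite entropy with $\mathcal W\vee\mathcal R=g^{-1}\mathcal W$. Write $\mathcal P_s^t$ for the partition by itineraries on $[s,t)$. Since $h_\nu(g,\mathcal P)=h=h_\nu(g)$,
$$nh=H(\mathcal R_0^n|\mathcal W)\leq H(\mathcal P_0^n|\mathcal W)+H(\mathcal R_0^n|\mathcal P_0^n)=H(\mathcal P_0^n|\mathcal W)+o(n).$$
By the chain rule there is $j\geq1$ such that the partition $\mathcal Q=g^{(j-1)m}(\mathcal W\vee\mathcal P_0^{jm})$ satisfies
$$H(\mathcal P_m^{2m}|\mathcal Q)\geq m(h-\eps).$$
An atom of $\mathcal Q$ has a single itinerary on $[0,m)$. By (C1), outside a set of atoms of measure $\eps$, its differences lie in $\mathcal C$ during that time.

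Let $p\geq\gamma/8$ be the measure of the good neutral points in such atoms. Let $R$ be the largest number of itineraries on $[m,2m)$ that they have within one atom. Separating these points, the other good points and the rest, we get
$$m(h-\eps)\leq\log3+p\log R+(1-p)m(h+\eps')+\eps m\log\#\mathcal P.$$
So $\log R\geq m(h-\eps')$. Let $S$ be a maximal separated set of good neutral points in an atom realizing $R$. The diameter bound follows from (C1) along one good orbit. $\Box$

\medbreak
Consider a $q$-tuple $(z_1,\dots,z_q)$. A pair $(i,t)$ with $m\leq t<2m$ is {\it crowded} if $g^tz_i$ is within $2\sqrt a$ of $g^{t'}z_{i'}$ for some other pair with $0\leq t'<2m$. The tuple is {\it spread} if at most $\beta qm$ pairs are crowded.

\begin{lem}\label{l.spread}
There is $\beta$, tending to $0$ with $\eps$, such that at least half of the tuples in $S^q$ are spread, even with $3\sqrt a$ in place of $2\sqrt a$.
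\end{lem}

\noindent{\bf Proof.} We use the compression argument of Lempel and Ziv. Order the pairs by listing those with $t<m$ first and the others lexicographically. The pairs that have no earlier pair within $3\sqrt a$ are $3\sqrt a$-separated, so only boundedly many of them are close to any given pair. Hence in a tuple that is not spread, at least $\beta qm/C$ pairs with $t\geq m$ are close to an earlier pair.

Starting at such a pair, the orbit copies an earlier orbit segment to within $a^{1/4}$ for $n_1$ steps, where $n_1$ is comparable to $|\log a|\approx\sqrt m$. So we can choose disjoint copied blocks in the second halves, of total length at least $\beta qm/C$ after increasing $C$.

We describe the tuple as follows. Giving the positions of the blocks and of their sources takes $e^{o(m)}$ choices. By Lemma \ref{l.S}, the first halves are determined to precision $r/10$ with $e^{\eps'qm}$ choices. The remaining stretches, and $n_1$ extra steps at the end of each orbit, are described by (\ref{e.cover}). Reading in order, these data determine all positions to within $r/10+qma^{1/4}<r/2$. So they determine the tuple.

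The number of tuples that are not spread is therefore at most $e^{qm(h+\eps'-\beta h/C)}$. Since $h>0$, this is less than $\frac12(\#S)^q$ for a suitable $\beta$. $\Box$

\step{Step 4: from counting to volume.}
Fix, independently of the sample, an $e^{-\chi m}$-dense set of $O(e^{d\chi m})$ points near $K$. Through each of them take a flat $k$-disc $\Delta$ of radius $r_0$ in the direction $E^+$. For an itinerary $w$ of length $m$, let $X(\Delta,w)$ be the set of fair points of $\Delta$ whose orbit stays within $r_0$ of the atoms prescribed by $w$. There are at most $e^{C_1m}$ pairs $(\Delta,w)$, where $C_1$ does not depend on $q$.

Cut $X(\Delta,w)$ into pieces using (\ref{e.cover}) on $[m,2m]$. By (C1), the image of each piece under $g^{2m}$ lies in a Lipschitz graph of bounded size. So (\ref{e.jac}) gives the following bound on $k$-dimensional volume:
\begin{equation}\label{e.upper}
\vol X(\Delta,w)\leq e^{m(h-2\Lambda+\eps'+C\sigma\kappa)}.
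\end{equation}
Let $Y(\Delta,w)$ be the set of spread tuples in $X(\Delta,w)^q$ with $\sum_is(z_i)\geq-2\gamma qm$. We claim that for some $(\Delta,w)$,
\begin{equation}\label{e.lower}
\vol Y(\Delta,w)\geq\tfrac12\,e^{qm(h-2\Lambda-\eps'-C\sigma\kappa)}.
\end{equation}

Take $S$ and $w$ from Lemma \ref{l.S}, and take $\Delta$ centered within $e^{-\chi m}$ of $S$. For $x\in S$, iterate $\Delta$ as a graph along the orbit of $x$. By (C2) its height stays below $e^{-\chi m/2}$ up to time $2m$. Put
$$\rho_t=a^2\exp\Big(-2\eps m+\sum_{0\leq i<t}\varphi^0(g^ix)\Big).$$
Then $e^{-\chi m/2}\ll\rho_t\ll a^2$. By (C1), the image of the graph of radius $\rho_t$ contains the graph of radius $\rho_{t+1}$.

Let $\Delta_x\subset\Delta$ be the preimage of the last graph. Its points stay within $a^2$ of the orbit of $x$, so they lie in $X(\Delta,w)$. They satisfy $s\geq-2\gamma m$, because $\xi$ has Lipschitz constant $O(1/a)$. The sets $\Delta_x$ are disjoint. Since $a=e^{-o(m)}$, formula (\ref{e.jac}) gives $\vol\Delta_x\geq e^{-m(2\Lambda+\eps'+C\sigma\kappa)}$. Summing over the tuples of Lemma \ref{l.spread} proves (\ref{e.lower}).

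\step{Step 5: the probability estimate.}
Fix $(\Delta,w)$ and a tuple in $\Delta^q$, and now let the sample vary. Follow the $q$ orbits step by step. At the first visit to $\{\psi_i>0\}$, reveal only the value of $V_i$ at the point visited. At a second visit, reveal $\tau_i$ and $\vartheta_i$. The information revealed determines the orbits. In particular it decides whether the tuple is spread and lies in $X(\Delta,w)^q$.

Given this information, the phases $\vartheta_i$ involved in uncrowded pairs are independent. By the choice of the law of $\tau_i$, their densities are within a factor $e^{\pm2\sigma}$ of uniform. So at an uncrowded pair,
$$\mathbb E\sqrt{1+\xi}\leq1+\tfrac12\mathbb E\xi-\tfrac1{16}\mathbb E\xi^2\leq1+C\sigma\psi-4c_0\delta^2\psi^2.$$
The last inequality uses the bounded overlap of the $\psi_i$, and it fixes $c_0$. At a crowded pair we use $\sqrt{1+\xi}\leq e^\delta$. For a spread tuple of fair points, the conditional expectation of $\exp(\frac12\sum s(z_i))$ is therefore at most
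$$e^{qm(-4\gamma+\eps'+C\sigma\kappa)}\leq e^{-3\gamma qm}.$$
Markov's inequality and Fubini's theorem now give
$$\mathbb E\vol Y(\Delta,w)\leq e^{-2\gamma qm}\,\mathbb E\big[(\vol X(\Delta,w))^q\big].$$
The contribution of the complement of $\Omega$ to the right side is negligible. Sum over $(\Delta,w)$ and use (\ref{e.upper}) and (\ref{e.lower}). We get $\mathbb P(\Omega)\leq4e^{C_1m-\gamma qm}$. For $q>C_1/\gamma$ this contradicts $\mathbb P(\Omega)\to1$. $\Box$

\section{Entropy and homology}\label{s.hom}

We first extend the domination from the support of $\mu_g$ to its chain recurrence class.

\begin{prop}\label{p.class}
There is a non-empty open set $\mathcal U'\subset\mathcal U$ such that, for $g\in\mathcal U'$, the measure $\mu_g$ is hyperbolic and $E^-\oplus E^+$ extends to a dominated splitting $E\oplus F$ of its chain recurrence class. For generic $g\in\mathcal U'$ this splitting is $N$-dominated.
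\end{prop}

\noindent{\bf Proof.} By Proposition \ref{p.zero}, take a minimal $g_0$ with $\mu_0$ hyperbolic. By (E6), $\mu_0$ is related to a periodic orbit $p$. We claim that $\mu_g$ is related to the continuation $p_g$ for all smooth $g$ that are $C^1$-close to $g_0$. The argument is that of \cite{MPP}.

Let $g_n\to g_0$ be smooth. By Proposition \ref{p.cont}, $\mu_{g_n}\to\mu_0$ and the supports are $N$-dominated of type $k$. As $j\to\infty$, the functions $\frac1j\log\|Dg_0^{\pm j}|E^\mp\|$ converge in $L^1(\mu_0)$ to negative constants. Fix a large $j$. By the maximal ergodic inequality, for large $n$ there is a set $Z_n$ with $\mu_{g_n}(Z_n)\geq1/2$ on which all the Birkhoff averages of $\log\|Dg_n^{\pm j}|E^\mp\|$ under $g_n^{\pm j}$ are at most $-1$. By domination, the points of $Z_n$ have stable and unstable discs of uniform size, tangent to thin cones \cite[Sec.~8]{ABC}.

Along a subsequence, $\mu_{g_n}|Z_n$ converges to a non-zero measure bounded above by $\mu_0$. Take a $\mu_0$-typical point $x$ in its support. By the inclination lemma, the local unstable and stable manifolds of $x$ are $C^1$ limits of discs in $W^u(p)$ and $W^s(p)$. Fix two such discs very close to them. They persist for $g_n$, and they cross the stable and unstable discs of all points of $Z_n$ near $x$. These points have positive measure, so $\mu_{g_n}$ is related to $p_{g_n}$. This proves the claim.

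By (E6), $H(p_g)=\supp\mu_g$ for these $g$, so $H(p_g)$ is $N$-dominated of type $k$. Transverse homoclinic points persist and smooth maps are dense. Hence $H(p_g)$ is $N$-dominated for every $g$ near $g_0$. For generic $g$ it equals $C(p_g)$. By upper semicontinuity, $C(p_g)$ is dominated of type $k$ on a neighborhood $\mathcal U'$ of such a generic map.

Let $g\in\mathcal U'$ and approximate it by smooth maps. Proposition \ref{p.cont}(c) shows that $\supp\mu_g\subset C(p_g)$. The inequalities in Proposition \ref{p.cont}(a) pass to the limit, so $\mu_g$ is hyperbolic with unstable bundle $F$. $\Box$

\medbreak
Fix a smooth $g\in\mathcal U'$. By Conley theory, $C(p_g)$ has arbitrarily small neighborhoods $W=M_1\setminus\operatorname{int}M_0$, where the $M_i$ are compact submanifolds with transverse boundaries and $g(M_i)\subset\operatorname{int}M_i$. Choose $W$ so small that $E$ and $F$ extend to it, with strictly invariant cone fields.

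Let $\tilde W$ be the double cover formed by the orientations of $F$. Collapse the part lying over $M_0$ to a base point, which is added as an isolated point if that part is empty. We get a finite complex with a continuous self-map $\tilde g$ induced by $g$; orbits leaving $W$ are sent to the base point. Let $I_n$ be the Lefschetz number of $\tilde g^n$ in reduced homology.

\begin{prop}\label{p.lef}
$\limsup_{n\to\infty}\frac1n\log|I_n|=h$.
\end{prop}

\noindent{\bf Proof.} Let $(T_u)$ be a smooth family of diffeomorphisms close to the identity, with $u$ in a small Euclidean ball, such that $u\mapsto T_u(x)$ is a submersion for each $x$. For almost every $u$, the fixed points of all the maps $T_ug^n$ are non-degenerate. The area formula gives, for Borel sets $A$ and $u$ uniformly distributed,
\begin{equation}\label{e.area}
\mathbb E\,\#\{x\in A:T_ug^nx=x\}\leq C\int_A\|\wedge Dg^n\|\,d\mathrm{vol},
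\end{equation}
with $C$ independent of $A$ and $n$.

Let $n\geq2$. Since the $M_i$ are trapping regions, a fixed point of $T_ug^n$ in $W$ has its orbit segment of length $n$ in the interior of $W$. By the Lefschetz--Hopf theorem and homotopy invariance of the index, $I_n$ is twice the sum of the indices of those fixed points in $W$ at which the orientation of $F$ is preserved. Together with (\ref{e.area}) and (E2), this gives the upper bound.

For a large $j$, let $\omega^+$ be the logarithm of the least expansion of $Dg^j$ on the cone about $F$. Define $\omega^-$ in the same way for $Dg^{-j}$ and $E$. Extend both continuously to $M$. Since $\mu_g$ is hyperbolic, we can assume $\int\omega^\pm d\mu_g>2$. Let $A_n$ be the set of points where the average of $\omega^+$ or of $\omega^-$ over the first $n$ steps is at most $1$.

The invariant measures with $\int\omega^+\leq1$ form a compact convex set not containing $\mu_g$, and likewise for $\omega^-$. By uniqueness and (E1), their entropies are less than $h-3\gamma$ for some $\gamma>0$. Misiurewicz's proof of the variational principle then shows that, at any fixed scale, $A_n$ is covered by $e^{n(h-2\gamma)}$ Bowen balls for large $n$. By (E2) and (\ref{e.area}), the expected number of fixed points in $A_n$ is $O(e^{n(h-\gamma)})$.

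For large $n$, a fixed point in $W\setminus A_n$ is hyperbolic, and its unstable space is a $k$-plane in the cone about $F$. If the orientation is preserved, its index is $(-1)^k$. So these points do not cancel one another.

Finally let $\eps<\gamma/3$. By (E6), some arbitrarily large iterate $g^{n_0}$ has a horseshoe in $H(p_g)$ with at least $e^{n_0(h-\eps)}$ full branches. At least half of the branches have the same effect on the orientation of $F$. For $n\in2n_0\mathbb N$, they give at least $e^{n(h-2\eps)}$ fixed points of $g^n$ at which the orientation is preserved. These persist for $T_ug^n$ when $u$ lies in a ball that depends only on the horseshoe. Using this ball and taking expectations, we get
$$|I_n|\geq e^{n(h-2\eps)}-O(e^{n(h-\gamma)}),\qquad n\in2n_0\mathbb N.$$
Since $\eps$ is arbitrary, the proposition follows. $\Box$

\medbreak
\noindent{\bf Proof of Theorem \ref{t.main}.} Every intrinsically stable diffeomorphism with entropy $h>0$ has arbitrarily small neighborhoods $\mathcal U$ as in Sec.~\ref{s.cont}. So the second assertion follows from Proposition \ref{p.class}.

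The number $I_n$ is a signed sum of $n$-th powers of eigenvalues of integer matrices. After cancelling equal terms, its exponential growth rate is the largest modulus that remains. By Proposition \ref{p.lef}, $e^h=|\alpha|$ for an algebraic integer $\alpha$. Then $e^{2h}=\alpha\bar\alpha$ is an algebraic integer, and so is $e^h$. $\Box$

\medbreak
\noindent{\bf Proof of Theorem \ref{t.trans}.} By \cite{BDP}, a robustly transitive diffeomorphism uniformly expands volume along an invariant subbundle. By (E2), smooth maps near $f$ therefore have positive entropy. So $h=\htop(f)>0$.

Apply Proposition \ref{p.class} in smaller and smaller neighborhoods of $f$, with the same $N$. By transitivity the chain recurrence class is all of $M$. Thus $f$ is a limit of maps for which $M$ is $N$-dominated, and along a subsequence the type $k$ is constant. So $f$ has an $N$-dominated splitting $E\oplus F$ of type $k$.

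Take a smooth $g$ in one of the corresponding sets $\mathcal U'$, very close to $f$. Its bundle $F$ is close to that of $f$. The two double covers are thereby identified, and $\tilde g$ is homotopic to $\tilde f$. In Proposition \ref{p.lef} we can take $W=M$ and $M_0=\emptyset$, so that $I_n=\mathrm{Lef}(\tilde f^n)$. Using (E2) we conclude that
$$h=\limsup_{n\to\infty}\frac1n\log|\mathrm{Lef}(\tilde f^n)|\leq\log\mathrm{sp}(\tilde f)\leq\htop(\tilde g)=h.\qquad\Box$$

\begin{thebibliography}{RHTU}

\bibitem[ABC]{ABC} F. Abdenur, C. Bonatti, S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, {\it Israel J. Math.} 183 (2011).

\bibitem[AA]{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, {\it Physica D} 43 (1990).

\bibitem[ACW]{ACW} A. Avila, S. Crovisier, A. Wilkinson, $C^1$ density of stable ergodicity, {\it Adv. Math.} 379 (2021).

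\bibitem[BB]{BB} A. Baraviera, C. Bonatti, Removing zero Lyapunov exponents, {\it Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem[BO]{BO} S. Ben Ovadia, Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds, {\it J. Mod. Dyn.} 13 (2018).

\bibitem[BV]{BV} J. Bochi, M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, {\it Ann. of Math.} 161 (2005).

\bibitem[BC]{BC} C. Bonatti, S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, {\it Invent. Math.} 158 (2004).

\bibitem[BDP]{BDP} C. Bonatti, L. D\'iaz, E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, {\it Ann. of Math.} 158 (2003).

\bibitem[BDV]{BDV} C. Bonatti, L. D\'iaz, M. Viana, {\it Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BK]{BK} M. Brin, A. Katok, On local entropy, Lecture Notes in Math. 1007 (1983).

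\bibitem[BT]{BT} M. Bronzi, A. Tahzibi, Homoclinic tangency and variation of entropy, arXiv:1011.2465.

\bibitem[BCF]{BCF} J. Buzzi, S. Crovisier, T. Fisher, The entropy of $C^1$-diffeomorphisms without a dominated splitting, {\it Trans. Amer. Math. Soc.} 370 (2018).

\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier, O. Sarig, Measures of maximal entropy for surface diffeomorphisms, {\it Ann. of Math.} 195 (2022).

\bibitem[BF1]{BF1} J. Buzzi, T. Fisher, Intrinsic ergodicity for certain nonhyperbolic robustly transitive systems, arXiv preprint (2009).

\bibitem[BF2]{BF2} J. Buzzi, T. Fisher, Entropic stability beyond partial hyperbolicity, {\it J. Mod. Dyn.} 7 (2013).

\bibitem[BFSV]{BFSV} J. Buzzi, T. Fisher, M. Sambarino, C. V\'asquez, Maximal entropy measures for certain partially hyperbolic, derived from Anosov systems, {\it Ergodic Theory Dynam. Systems} 32 (2012).

\bibitem[CT]{CT} V. Climenhaga, D. Thompson, Unique equilibrium states for flows and homeomorphisms with non-uniform structure, {\it Adv. Math.} 303 (2016).

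\bibitem[Di]{Dich} {\it A $C^1$-generic dichotomy: zero Lyapunov exponents or stable ergodicity}, arXiv:2612.45457.

\bibitem[FPS]{FPS} T. Fisher, R. Potrie, M. Sambarino, Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov, {\it Math. Z.} 278 (2014).

\bibitem[Go]{Gou} N. Gourmelon, Adapted metrics for dominated splittings, {\it Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem[HSX]{HSX} Y. Hua, R. Saghin, Z. Xia, Topological entropy and partially hyperbolic diffeomorphisms, {\it Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem[Ka]{Kat} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, {\it Publ. Math. IH\'ES} 51 (1980).

\bibitem[Ko]{Koz} O. Kozlovski, An integral formula for topological entropy of $C^\infty$ maps, {\it Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem[LY]{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms, I, {\it Ann. of Math.} 122 (1985).

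\bibitem[LVY]{LVY} G. Liao, M. Viana, J. Yang, The entropy conjecture for diffeomorphisms away from tangencies, {\it J. Eur. Math. Soc.} 15 (2013).

\bibitem[M1]{Ma82} R. Ma\~n\'e, An ergodic closing lemma, {\it Ann. of Math.} 116 (1982).

\bibitem[M2]{Ma88} R. Ma\~n\'e, A proof of the $C^1$ stability conjecture, {\it Publ. Math. IH\'ES} 66 (1988).

\bibitem[MPP]{MPP} J. C. Mongez, M. J. Pacifico, M. Poletti, Partially hyperbolic diffeomorphisms with a finite number of measures of maximal entropy, arXiv:2502.17385.

\bibitem[N]{New} S. Newhouse, Continuity properties of entropy, {\it Ann. of Math.} 129 (1989).

\bibitem[NY]{NY} S. Newhouse, L.-S. Young, Dynamics of certain skew products, Lecture Notes in Math. 1007 (1983).

\bibitem[PRV]{PRV} L. Parra, S. Ram\'irez, K. J. Vivas, Entropy stability for diffeomorphisms isotopic to Anosov on $\mathbb T^d$, arXiv:2609.00490.

\bibitem[RHTU]{RHTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, Maximizing measures for partially hyperbolic systems with compact center leaves, {\it Ergodic Theory Dynam. Systems} 32 (2012).

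\bibitem[Ro]{Rok} V. Rokhlin, Lectures on the entropy theory of measure-preserving transformations, {\it Russian Math. Surveys} 22 (1967).

\bibitem[RS]{RS} D. Ruelle, D. Sullivan, Currents, flows and diffeomorphisms, {\it Topology} 14 (1975).

\bibitem[SW]{SW} M. Shub, R. Williams, Entropy and stability, {\it Topology} 14 (1975).

\bibitem[U]{Ure} R. Ures, Intrinsic ergodicity of partially hyperbolic diffeomorphisms with a hyperbolic linear part, {\it Proc. Amer. Math. Soc.} 140 (2012).

\bibitem[V]{Var} P. Varandas, Entropy and Poincar\'e recurrence from a geometrical viewpoint, {\it Nonlinearity} 22 (2009).

\bibitem[Y]{Yom} Y. Yomdin, Volume growth and entropy, {\it Israel J. Math.} 57 (1987).

\end{thebibliography}

\end{document}
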